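# Small Differences in Preferences Can Stop Learning on Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents who repeatedly observe their neighbors on an infinite undirected network learn the state, provided that private beliefs are atomless and preferences are identical (Mossel, Sly, and Tamuz, 2014). We show that this theorem fails when agents weigh the two possible mistakes differently, even though all of them want to match the state. For every symmetric atomless information structure, including the Gaussian one, there are commonly known biases, arbitrarily small and held by an arbitrarily small fraction of agents, under which a positive fraction of the agents on a line remain wrong forever. If biases are private and rare but may be large, learning can fail on every network with finite degrees, for every information structure and discount factor, and in every equilibrium. We also examine small private biases, the size of the resulting loss, and networks with fast-growing degrees.

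## 1 Introduction

One of the strongest results on social learning says that mutual observation is enough to aggregate information. Suppose that each agent receives one private signal, repeatedly chooses the action she considers best, and sees the choices of her neighbors. Mossel, Sly, and Tamuz (2014) prove that, on any infinite connected undirected network, everyone eventually chooses correctly. Signals may be weak and the network may be sparse. It suffices that private beliefs have no atoms, so that agents are never exactly indifferent.

That theorem assumes identical preferences, whereas people with a common goal seldom agree exactly on the cost of missing it. Think of physicians who choose between two treatments with long-delayed effects and see what their colleagues prescribe. Each would use the better treatment if she knew which one it was, but some need slightly more evidence than others before abandoning the older one.

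We add this feature to the model. Each agent has a *bias*, which shifts the belief at which she changes her action. A biased agent who becomes confident enough acts like everyone else, so one might expect biases only to delay learning. This leads to our first question: *Does learning survive sufficiently small differences in preferences?*

Theorem 1 shows that it does not. Fix any symmetric information structure with atomless beliefs, bounded or unbounded. On the line, there are commonly known biases, as small and as sparse as we like, under which a positive fraction of agents are wrong in every period after the first.

The failure comes from borders between groups that take opposite actions. The agents on the two sides of a border each have a supporter behind them and an opponent in front. The supporter's persistence is good news and the opponent's persistence is bad news. We find histories after which the bad news never gains on the good news, so that a bias of any size holds the border in place. A group enclosed by two such borders is never corrected.

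The line is a poorly connected network, which raises a second question: *Is there a network that protects learning against differences in preferences?* Theorem 2 gives a negative answer. On every network with finite degrees, there is a distribution of private biases, with arbitrarily high probability of zero bias, under which each agent may be wrong forever. This holds for forward-looking agents too. With bounded degrees, three types suffice, and the probability of error is bounded below independently of the size of the network.

Section 4 describes the scope of these results. For a class of bounded signals, every nontrivial symmetric distribution of small private biases stops learning on the line (Proposition 1). Each individual's long-run error nevertheless vanishes with the biases (Proposition 2). For a fixed distribution of biases, sufficiently fast growth of degrees restores learning (Proposition 3).

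### 1.1 Related Literature

Gale and Kariv (2003), Rosenberg, Solan, and Vieille (2009), and Mueller-Frank (2013) show that connected Bayesian agents with common preferences eventually agree, up to indifference. Mossel, Sly, and Tamuz (2014) establish learning for myopic agents on undirected networks. Mossel, Sly, and Tamuz (2015) establish it for forward-looking agents on a class that includes the undirected networks of bounded degree. Mossel, Mueller-Frank, Sly, and Tamuz (2020) relate agreement to learning under unbounded beliefs, and Harel et al. (2021), Huang, Strack, and Tamuz (2024), and Rospuskova (2026) study the speed of learning. We know of no earlier result that decides whether the two network theorems extend to agents who agree on the best action in each state but use different cutoffs.

The closest precedent for Theorem 1 is an example of Mossel, Sly, and Tamuz (2014). With binary signals on a chain, and with ties broken in favor of one's own signal, blocks of wrong agents persist. We take the idea of a frozen block from that example. It relies on atoms and a tie-breaking rule, and their theorem shows that the failure disappears once the atoms are removed. Our agents are almost surely never indifferent, and our signals satisfy the hypotheses of their theorem.

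Diverse preferences are better understood when each agent acts once. They can confound learning (Smith and Sørensen, 2000) or promote it (Goeree, Palfrey, and Rogers, 2006). The network theorems of Acemoglu et al. (2011) and Kartik et al. (2024) assume common preferences, and Lobel and Sadler (2016) show that diversity can defeat learning on sparse networks. Theorem 2 shares Lobel and Sadler's insight that extreme types limit what a few neighbors reveal. The added difficulty is that our agents see infinitely many actions, each of which responds to their own earlier behavior. Finally, Sethi and Yildiz (2012) show that unobserved differences in priors obstruct aggregation in a finite group that announces its beliefs. In Theorem 1, all differences are commonly known and the group is infinite.

## 2 Model

The state $\omega\in\{+1,-1\}$ takes each value with probability $1/2$. We write $\mathbb P_\omega$ for probability conditional on $\omega$, and often abbreviate $\pm1$ to $\pm$. Agents are the vertices of a commonly known *network*, which is a connected undirected graph with finite degrees. The set $N_i$ consists of agent $i$ and her neighbors. The *line* is the network on $\mathbb Z$ that links consecutive integers.

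Agent $i$ receives one private signal, which we identify with its log-likelihood ratio $\ell_i\in\mathbb R$. Signals are i.i.d. conditional on the state, and their laws satisfy $d\mathbb P_+/d\mathbb P_-=e^{\ell}$. We assume throughout that these laws are atomless. The information structure is *symmetric* if the law of $\ell$ in state $+$ is the law of $-\ell$ in state $-$.

Agent $i$ also knows her own *bias* $b_i\in\mathbb R$. Biases are *commonly known* if they are fixed numbers. They are *private* if they are drawn i.i.d. from a commonly known distribution, independently of the state and the signals.

In each period $t=1,2,\dots$, agent $i$ chooses $a_{i,t}\in\{+1,-1\}$ after observing all earlier actions in $N_i$. A correct action costs nothing. Choosing $+$ in state $-$ costs $1/(1+e^{b_i})$, and choosing $-$ in state $+$ costs $e^{b_i}/(1+e^{b_i})$. Costs are not observed, and they are discounted by a factor $\delta\in[0,1)$.

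Agents may randomize using independent private seeds. An agent's *type* consists of her signal, bias, and seed. In an *equilibrium*, each agent's continuation strategy minimizes her expected discounted cost in every period, almost surely on the path of play.

Agents are *myopic* if $\delta=0$. A myopic agent chooses the sign of her *index*, defined as her posterior log odds of state $+$ plus her bias. For such agents, $b_i$ can also be read as a difference in prior log odds. Ties have probability zero by Lemma 1 in the Appendix, so myopic play is almost surely unique.

**Definition 1.** *Learning occurs* if $a_{i,t}\to\omega$ almost surely for every agent $i$.

## 3 Results

Our benchmark is the following result.

**Theorem (Mossel, Sly, and Tamuz, 2014).** *If the network is infinite, agents are myopic, and all biases are zero, then learning occurs.*

The main theorem shows that its last hypothesis cannot be replaced by an approximate version.

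**Theorem 1 (Small biases).** *Consider myopic agents on the line. For every symmetric information structure and every $\varepsilon>0$, there is a periodic profile of commonly known biases with the following properties.*

1. *Every bias satisfies $|b_i|\le\varepsilon$, and the fraction of agents with $b_i\ne0$ is at most $\varepsilon$.*
2. *There is $c>0$ such that $\mathbb P(a_{i,t}\neq\omega\text{ for all }t\ge2)\ge c$ for every agent $i$.*
3. *Almost surely, a positive fraction of agents are wrong in every period $t\ge2$.*

The probability that all agents eventually choose correctly therefore drops from one to zero. This is so even with unbounded beliefs, when the population contains agents whose own signals make them as confident as we please.

The construction divides the line into blocks of length $L$. The two outermost agents at each end of a block have a slight bias, toward $+$ in every other block and toward $-$ in the rest. The next example explains the mechanism informally. The proof is in the Appendix.

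**Example 1.** Suppose that each agent observes $\omega$ plus standard normal noise. Let the state be $-$, and consider a block $\{1,\dots,L\}$ whose ends lean toward $+$. The following play has positive probability.

| Agent | $-1$ | $0$ | $1$ | $2,\dots,L-1$ | $L$ | $L+1$ | $L+2$ |
|---|---|---|---|---|---|---|---|
| Period 1 | $-$ | $+$ | $-$ | $+$ | $-$ | $+$ | $-$ |
| All later periods | $-$ | $-$ | $+$ | $+$ | $+$ | $-$ | $-$ |

Agents $0$ and $1$ exchange actions in period 2. Agent $1$ thereby reveals that her own signal does not support $+$, and that she chooses $+$ only because agent $2$ backs it. She would give it up as soon as agent $2$ did.

Consequently, all that agent $0$ can infer about the right half of the line is that agent $2$ has persisted and that $\ell_1$ lies in a certain bounded interval. Agent $1$ makes the mirror-image inference about the left half. She sees agent $2$'s persistence directly, but learns of agent $-1$'s persistence one period late. Because the evidence from persistence grows over time, the balance of the two is never against her.

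What remains is a contest between $\ell_1$ and $\ell_0$. Without biases, the weaker types could concede round after round until none were left. With bias $\alpha>0$, every type within $\alpha$ of the top of the interval holds out forever. The same happens at the other end of the block, and the agents in between see nothing but agreement after period 1. ∎

The example uses the symmetry of the line. Our second theorem needs neither symmetry nor myopia, but it allows a small share of the agents to have large biases.

**Theorem 2 (Rare biases).** *Fix any information structure, any $\delta\in[0,1)$, and any $\varepsilon\in(0,1)$. Suppose that biases are private.*

1. *For every network, there is a bias distribution with $\mathbb P(b_i=0)=1-\varepsilon$ such that, in every equilibrium, every agent has positive probability of being wrong in all periods.*
2. *Fix $d$. There is $\bar y$ for which the following holds. Suppose that either*
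   - *$b_i$ equals $0$, $y$, and $-y$ with probabilities $1-\varepsilon$, $\varepsilon/2$, and $\varepsilon/2$, for some $y\ge\bar y$; or*
   - *$\limsup_{y\to\infty}e^{y/(d^2+1)}\min\{\mathbb P(b_i>y),\mathbb P(b_i<-y)\}=\infty$.*

   *Then there is $c>0$ such that, on every finite or infinite network with degrees at most $d$ and in every equilibrium, each agent is wrong in all periods with probability at least $c$.*

No type here has a dominant action. Every agent would yield to enough evidence, and the task is to show that enough evidence need not arrive.

The proof is an induction over time. Suppose that every constant pattern of actions in a neighborhood has so far been reasonably likely in both states. Such a pattern then carries limited evidence, and a strongly biased agent who sees it keeps her action. Her neighbors may see other patterns, but they too keep their actions if they are strongly biased toward the truth, since Bayesian agents are rarely misled by much. Every constant pattern therefore remains reasonably likely for one more period, with the same lower bound.

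## 4 Alternative Biases and Networks

Agents are myopic throughout this section.

### 4.1 Small Private Biases

The biases in Theorem 1 are placed at chosen locations. For some information structures, no such choice is needed. Let $\bar\ell\in(0,\infty]$ be the essential supremum of the signal, and let
$$m=\log\frac{\mathbb P_+(\ell>0)}{\mathbb P_-(\ell>0)}>0$$
be the evidence conveyed when an unbiased agent chooses $+$ in period 1.

**Proposition 1.** *Consider the line and a symmetric information structure with $\bar\ell<2m$. There is $\tau>0$ such that, for private biases with a symmetric distribution on $[-\tau,\tau]$, learning occurs if and only if the biases are almost surely zero.*

The condition says that two opening actions outweigh any single signal. For example, if the private belief $q$ has density proportional to $|q-1/2|$ on $[1/4,3/4]$, then $\bar\ell=\log3$ and $2m=\log4$.

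### 4.2 The Size of the Loss

Small biases make mistakes permanent, but they do not make them frequent.

**Proposition 2.** *Fix an information structure, an infinite network, an agent $i$, and $\eta>0$. There is $\tau>0$ such that $\limsup_t\mathbb P(a_{i,t}\ne\omega)\le\eta$ whenever all biases lie in $[-\tau,\tau]$.*

### 4.3 Growing Degrees

In the first part of Theorem 2, the bias distribution depends on the network. This dependence cannot be removed.

**Proposition 3.** *Fix an information structure and a distribution of private biases with $\mathbb P_+(\ell_i+b_i>0)\ne\mathbb P_-(\ell_i+b_i>0)$. Then there is a network on which learning occurs.*

## 5 Conclusion

The learning theorems for repeated interaction on networks depend on agents having exactly the same preferences. Agreement on the best action in each state is not enough. Small, sparse, and commonly known biases stop learning on the line for every symmetric atomless information structure, and rare private biases can stop it on any network.

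Some questions remain. The proof of Theorem 1 uses reflection symmetry to balance the two sides of a border, so it does not cover asymmetric signals or other networks. We do not know whether learning tolerates small bounded biases on a regular tree of high degree, or when agents are forward-looking. We also make no claim that the exponent in Theorem 2 is sharp.

## Appendix A: Omitted Proofs

### A.1 Preliminaries

To *force* an agent to play a sequence $g$ is to replace her strategy by $g$ while leaving all other strategies unchanged. We write $g^t$ for the first $t$ entries of $g$, and $\mathbf 1$ for the sequence $(+,+,\dots)$. A type of an agent *answers* given sequences of her neighbors with $g$ if her strategy produces $g$ when they play those sequences.

A history $H=(g,h)$ of agent $i$ lists her own actions $g$ and her neighbors' actions $h$ up to some period. Let $Q_i^\omega(H)$ be the probability in state $\omega$ that the neighbors play $h$ when $i$ is forced to play $g$. This event depends on finitely many types, so it has positive probability in both states or in neither. In the first case we call it *possible* and put $Y_i(H)=\log(Q_i^+(H)/Q_i^-(H))$. Let $Y_{i,t}$ be this quantity at the realized history of length $t$, with $Y_{i,0}=0$.

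The first two lemmas adapt standard facts (see Mossel, Sly, and Tamuz, 2014, 2015, and Huang, Strack, and Tamuz, 2024).

**Lemma 1.** *Agent $i$'s posterior log odds in period $t+1$ are $\ell_i+Y_{i,t}$. Moreover, for $y>0$:*

1. *if $\mathbb P_\omega(H)\ge e^{-y}$ in both states, then $|Y_i(H)|\le y$;*
2. *$\mathbb P_\omega(\omega Y_{i,t}<-y\text{ for some }t)\le e^{-y}$.*

*Proof.* By induction over periods, $H=(g,h)$ occurs if and only if $i$'s type answers $h$ with $g$ and the other types produce $h$ when $i$ is forced to play $g$. These events are independent given the state, so
$$\mathbb P_\omega(H)=\mathbb P_\omega(i\text{ answers }h\text{ with }g)\,Q_i^\omega(H).\tag{1}$$
Conditional on a type of $i$ that answers $h$ with $g$, the probability of $H$ is $Q_i^\omega(H)$. Bayes' rule gives the posterior. Part 1 follows from $\mathbb P_\omega(H)\le Q^\omega_i(H)\le1$. Given $i$'s type, $e^{-\omega Y_{i,t}}$ is a likelihood ratio process, and hence a nonnegative $\mathbb P_\omega$-martingale starting at one. The maximal inequality gives part 2. ∎

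Since $Y_{i,t}$ takes finitely many values and $\ell_i+b_i$ is atomless, indices are almost surely nonzero. We ignore null sets of types below.

**Lemma 2.** *Let $K=\log(1/(1-\delta))$. In any equilibrium, an agent whose index exceeds $K$ in absolute value almost surely chooses its sign.*

*Proof.* Let $r_+$ and $r_-$ be her expected current costs from $+$ and $-$. Her index is $\log(r_-/r_+)$. Choosing $+$ forever has expected discounted cost $r_+/(1-\delta)$, while any plan that starts with $-$ costs at least $r_-$. The latter is strictly larger if the index exceeds $K$. The other case is symmetric. ∎

For the rest of this subsection, agents are myopic, the network is the line, and all biases lie in $[-\tau,\tau]$.

For adjacent agents $i$ and $j$, let $q^\omega_{j\to i}(h\mid g)$ be the probability that $j$ begins with the finite sequence $h$ when $i$ is forced to play $g$. If $h$ has length $t$, this depends on $g$ only through $g^{t-1}$. The *evidence* that $j$ passes to $i$ is
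$$E_{j\to i}(h\mid g)=\log\frac{q^+_{j\to i}(h\mid g)}{q^-_{j\to i}(h\mid g)},$$
which we set to zero if $h$ is not possible.

Forcing an agent makes the two sides of the line independent given the state. By Lemma 1, her index is thus her signal plus her bias plus the evidence from her two neighbors. We use this formula, recursively in time, to define strategies off the path as well. If $k$ is the other neighbor of $j$ and $h$ has length $t$, the argument for (1) gives
$$q^\omega_{j\to i}(h\mid g)=\sum_{f\in\{+,-\}^{t-1}}\mathbb P_\omega(j\text{ answers }g\text{ and }f\text{ with }h)\;q^\omega_{k\to j}(f\mid h).\tag{2}$$

**Lemma 3.** *If $h$ has length $t$, is possible, and ends with $-$, then $E_{j\to i}(h\mid g)\le\tau-E_{i\to j}(g^{t-1}\mid h)$.*

*Proof.* Consider a nonzero term of (2). Every type counted in it chooses $-$ in period $t$, and so satisfies
$$\ell_j+E_{k\to j}(f\mid h)\le\tau-E_{i\to j}(g^{t-1}\mid h).$$
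Since $d\mathbb P_+/d\mathbb P_-=e^{\ell_j}$ on $j$'s types, the term in state $+$ is at most $\exp(\tau-E_{i\to j}(g^{t-1}\mid h))$ times the term in state $-$. Sum over $f$. ∎

The next lemma shows that continued agreement is good news, and that correct agreement can last forever.

**Lemma 4.** *Let $g$ and $h$ be infinite sequences for adjacent agents $i$ and $j$, both equal to $+$ after period $T$. Put $A_t=E_{j\to i}(h^t\mid g)$ and $B_t=E_{i\to j}(g^t\mid h)$. Suppose that $h^T$ is possible given $g$, that $g^T$ is possible given $h$, and that $A_T+B_T>\tau$. Then $h^t$ and $g^t$ are possible for all $t$, both $A_t$ and $B_t$ are nondecreasing for $t\ge T$, and*
$$\inf_tq^+_{j\to i}(h^t\mid g)>0.$$

*Proof.* Write $p_t^\omega=q^\omega_{j\to i}(h^t\mid g)$. Suppose that possibility and monotonicity hold up to $t\ge T$, so that $\tau-B_t<A_t$. Lemma 3, applied to $(h^t,-)$, gives
$$p_t^+-p_{t+1}^+\le e^{\tau-B_t}\,(p_t^--p_{t+1}^-).\tag{3}$$
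Both sides vanish if that sequence is not possible. As $p_t^+=e^{A_t}p_t^-$, inequality (3) implies $p_{t+1}^+>0$ and $p^+_{t+1}\ge e^{A_t}p^-_{t+1}$. Thus $h^{t+1}$ is possible and $A_{t+1}\ge A_t$. Exchanging the two agents gives the same for $g^{t+1}$ and $B_{t+1}$, which completes the induction.

Summing (3) and using $B_t\ge B_T$, we obtain
$$p_t^+\ge p_T^+-e^{\tau-B_T}p_T^-=p_T^+\left(1-e^{\tau-A_T-B_T}\right)>0$$
for all $t\ge T$. ∎

### A.2 Proof of Theorem 1

For an interval $I$ of positive probability, define
$$\lambda(I)=\log\frac{\mathbb P_+(\ell\in I)}{\mathbb P_-(\ell\in I)}=\log\mathbb E_-\!\left[e^\ell\mid\ell\in I\right],\qquad M(x)=\lambda((x,\infty)).$$
This number lies between the essential infimum and supremum of $\ell$ on $I$. It rises when a lower part of $I$ is removed and falls when an upper part is removed, strictly if the removed part has positive probability. It is continuous in the endpoints because signals are atomless. Symmetry gives $\lambda(-I)=-\lambda(I)$. Since $M(0)=m$, both $(0,2m)$ and $(m/2,\infty)$ have positive probability.

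Fix an integer $L\ge\max\{5,4/\varepsilon\}$. For $0<\alpha\le\beta\le\varepsilon$, to be chosen below, set
$$b_1=b_L=\alpha,\qquad b_2=b_{L-1}=\beta,\qquad b_3=\dots=b_{L-2}=0,\qquad b_{i+L}=-b_i.$$
This profile satisfies part 1 of the theorem, and Lemmas 3 and 4 apply with $\tau=\beta$. The environment has two symmetries:

- (R1) the reflection $i\mapsto1-i$, combined with a change of sign of the state, signals, and actions;
- (R2) the reflection $i\mapsto L+1-i$, with no change of sign.

By induction over periods, the strategies and the probabilities in (2) inherit both symmetries. For small $\beta$, opening actions convey the following evidence.

| Agent | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| Opens with $+$ | $M(\alpha)$ | $M(-\alpha)$ | $M(-\beta)$ | $m$ |
| Opens with $-$ | $-M(-\alpha)$ | $-M(\alpha)$ | $-M(\beta)$ | $-m$ |

Let $g$ be either $\mathbf 1$ or $(-,+,+,\dots)$, and define
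$$A_t=E_{2\to1}(\mathbf 1^t\mid g),\qquad B_t=E_{1\to2}(g^t\mid\mathbf 1),\qquad S_t=E_{2\to1}((\mathbf 1^{t-1},-)\mid g).$$
Thus $A_t$ is the evidence from agent $2$'s persistence, and $S_t$ is the evidence from her first switch in period $t$. The following lemma gives conditions for a border to hold.

**Lemma 5.** *Let $I$ be an interval of positive probability on which $\ell$ has essential supremum $z<\infty$. Suppose that:*

- *(a) when agent $0$ plays $-g$, agent $1$ begins with $g^2$ if and only if agent $2$ opens with $+$ and $\ell_1\in I$;*
- *(b) for every $t$, the sequence $\mathbf 1^t$ is possible for agent $2$ given $g$, and $A_1\le A_2\le\cdots$;*
- *(c) $S_t\le A_{t-1}+\lambda(I)-z-\alpha$ for every $t\ge2$ at which the switch is possible.*

*Then $J=I\cap(z-\alpha,z)$ has positive probability. If $\ell_1\in J$, agent $1$ answers $-g$ from agent $0$ and $\mathbf 1$ from agent $2$ with $g$.*

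*Proof.* The first claim follows from the definition of $z$ and the absence of atoms.

For the second, we prove the following by induction on $t\ge2$. There is $x_t\le z-\alpha$ such that, against $-g$ and any possible sequence of agent $2$, agent $1$ plays $g^t$ if and only if agent $2$ plays $\mathbf 1^{t-1}$ and $\ell_1\in I_t=I\cap(x_t,\infty)$. Condition (a) gives this for $t=2$, with $x_2=-\infty$.

Suppose it holds at $t$. The sum (2) for $q^\omega_{1\to0}(g^t\mid-g)$ then has a single nonzero term, so
$$D_t:=E_{1\to0}(g^t\mid-g)=\lambda(I_t)+A_{t-1},\qquad\lambda(I)\le\lambda(I_t)\le z.$$
By (R1), the evidence that agent $0$ passes to agent $1$ is $-D_t$.

If agent $2$ switches in period $t$, then (c) shows that agent $1$'s next index is
$$\ell_1+\alpha+S_t-D_t\le\ell_1-z<0,$$
so she departs from $g$. If agent $2$ persists, agent $1$ chooses $+$ exactly when $\ell_1>D_t-A_t-\alpha$. By (b),
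$$D_t-A_t-\alpha=\lambda(I_t)-(A_t-A_{t-1})-\alpha\le z-\alpha.$$
The claim therefore holds at $t+1$ with $x_{t+1}=\max\{x_t,D_t-A_t-\alpha\}$. Since $J\subseteq I_t$ for all $t$, the lemma follows. ∎

We next verify these conditions for every symmetric information structure.

**Lemma 6.** *For every sufficiently small $\beta>0$, one can choose $\alpha\in(0,\beta]$, $g$, and $I$ so that (a), (b), and (c) hold, together with*
$$B_t\ge-M(\alpha)\ \text{ for all }t\ge1,\qquad\inf_tq^+_{2\to1}(\mathbf 1^t\mid g)>0.\tag{4}$$

*Proof.* All limits are taken as $\beta\to0$ and are uniform in $\alpha\in(0,\beta]$. Note that $M(-\beta)\le M(-\alpha)\le m\le M(\alpha)\le M(\beta)$ and that all these numbers tend to $m$.

*Case (i): $\bar\ell\le2m$ and $0$ is in the support of $\ell$.* Take $g=\mathbf 1$. By symmetry, $(0,\beta)$ has positive probability, so $M(\beta)>m$. We can therefore choose $\alpha$ so small that
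$$\bar\ell+\alpha<M(-\alpha)+M(\beta).$$
Agent $1$ opens with $+$ when $\ell_1>-\alpha$. If both her neighbors open with $-$, the displayed inequality makes her choose $-$ in period 2. If agent $0$ opens with $-$ and agent $2$ with $+$, she keeps $+$ exactly when
$$\ell_1\in I=\big(M(-\alpha)-M(-\beta)-\alpha,\ \infty\big)\subseteq(-\alpha,\infty).$$
This proves (a), with $z=\bar\ell$ and $\lambda(I)\to m$.

Since $A_1+B_1\to2m$, Lemma 4 applies with $T=1$ and gives (b) and (4). For $t\ge2$, Lemma 3 and monotonicity give $S_t\le\beta-B_1\to-m$. The right side of (c) is at least
$$A_1+\lambda(I)-\bar\ell-\alpha\to2m-\bar\ell\ge0.$$
Hence (c) holds for all $t\ge2$ once $\beta$ is small.

*Case (ii): $\bar\ell>2m$ or $0$ is not in the support of $\ell$.* Take $g=(-,+,+,\dots)$ and any $\alpha\in(0,\beta]$. Put $u=\lambda((0,2m))$. Then $u\le m$, with strict inequality if $\bar\ell>2m$.

Agent $1$ opens with $-$ when $\ell_1<-\alpha$. Suppose that agent $0$ opens with $+$. If agent $2$ opens with $-$, agent $1$'s next index is $\ell_1+\alpha+M(\alpha)-M(\beta)<0$. If agent $2$ opens with $+$, she moves to $+$ exactly when
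$$\ell_1\in I=\big(-\alpha-M(\alpha)-M(-\beta),\ -\alpha\big).$$
This proves (a). Moreover,
$$z+\alpha\le0,\qquad\lambda(I)\ge-M(\alpha),\qquad\lambda(I)\to-u.\tag{5}$$

To compute $B_2$, let agent $2$ open with $+$ and let $\ell_1<-\alpha$. If agent $0$ opens with $-$, agent $1$'s next index is $\ell_1+\alpha+M(-\beta)-M(-\alpha)<0$. So she plays $(-,+)$ exactly when agent $0$ opens with $+$ and $\ell_1\in I$. By (5),
$$B_2=\lambda(I)+M(\alpha)\ge0.$$

To compute $S_2$ and $A_2$, let agent $1$ open with $-$. Agent $2$ plays $(+,-)$ in exactly two situations:

- agent $3$ opens with $-$ and $-\beta<\ell_2<M(\alpha)+m-\beta$;
- agent $3$ opens with $+$ and $-\beta<\ell_2<M(\alpha)-m-\beta$.

The probability of the second tends to zero. That of the first tends to $\mathbb P_\omega(\ell<0)\,\mathbb P_\omega(0<\ell<2m)>0$. Thus $S_2\to u-m\le0$.

The event that agent $2$ plays $(+,+)$ is obtained by removing these situations from the event that she opens with $+$. In the limit, a part with positive probability and log-likelihood ratio $u-m<m$ is removed from an event with log-likelihood ratio $m$. The remainder has positive probability, since it contains $\{\ell_2>0,\ell_3>0\}$. Hence $A_2\to A^*$ for some $A^*>m$.

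For small $\beta$, it follows that $A_2>A_1$ and $A_2+B_2>\beta$. Lemma 4 with $T=2$, together with $B_1=-M(\alpha)$, gives (b) and (4).

By (5), condition (c) follows if $S_t\le A_{t-1}+\lambda(I)$. For $t\ge3$, Lemma 3 gives $S_t\le\beta-B_2\le\beta$, whereas
$$A_{t-1}+\lambda(I)\ge A_2+\lambda(I)\to A^*-u>0.$$
For $t=2$, suppose first that $\bar\ell>2m$. Then $S_2\to u-m<0$ and $A_1+\lambda(I)\to m-u>0$, as required.

Otherwise $0$ is outside the support, so $[-\beta,\beta]$ has probability zero for small $\beta$, and $M(\alpha)=M(-\beta)=m$. The second situation above is then empty, and
$$S_2=\lambda((-\beta,2m-\beta))-m\le0\le m+\lambda(I)=A_1+\lambda(I).$$
This proves (c). ∎

*Proof of Theorem 1.* Choose $\alpha$, $\beta$, $g$, and $J$ as in Lemmas 5 and 6, with $\beta$ small enough that $2M(-\beta)>\beta$ and $M(\alpha)-M(-\beta)<m/2$. Assign the following sequences.

| Agents | $-1$ and $L+2$ | $0$ and $L+1$ | $1$ and $L$ | $2,\dots,L-1$ |
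|---|---|---|---|---|
| Sequence | $-\mathbf 1$ | $-g$ | $g$ | $\mathbf 1$ |

Condition on state $-$, and consider these events:

1. $\ell_1,\ell_L\in J$ and $\ell_0,\ell_{L+1}\in-J$;
2. $\ell_i>m/2$ for $2\le i\le L-1$;
3. agent $-1$ plays $-\mathbf 1$ when agent $0$ is forced to play $-g$;
4. agent $L+2$ plays $-\mathbf 1$ when agent $L+1$ is forced to play $-g$.

The first two have positive probability. So do the last two, by (4), (R1), and (R2). The four events depend on disjoint sets of signals, so their intersection has some probability $p>0$.

On this intersection, every agent in the table follows her assigned sequence. To see this, suppose that all have done so before period $t$.

- Agents $-1$ and $L+2$ do so in period $t$ by events 3 and 4.
- Agent $1$ does so by Lemma 5, and agents $0$, $L$, and $L+1$ by its images under the symmetries.
- Each agent in $\{2,\dots,L-1\}$ chooses $+$ if $t=1$. If $t\ge2$, Lemma 4 with $T=1$ shows that each neighbor in this set passes her evidence at least $M(-\beta)$, and she has at least one such neighbor. Agent $1$ or $L$ passes her at least $-M(\alpha)$, by (4) and (R2). Her index is therefore at least $m/2+M(-\beta)-M(\alpha)>0$.

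Thus, in state $-$, the block $\{1,\dots,L\}$ is wrong in all periods $t\ge2$ with probability at least $p$. The environment is invariant under translation by $L$ combined with a change of sign. Every block is therefore wrong from period 2 onward with probability at least $p$ in one of the two states. This gives part 2 with $c=p/2$.

Conditional on either state, the signals are i.i.d. and play commutes with translation by $2L$. The ergodic theorem gives part 3. ∎

### A.3 Proof of Theorem 2

Let $W_i$ be the set of agents within distance two of $i$. With $K$ as in Lemma 2, define
$$\rho(y)=\min_{\omega,\sigma\in\{+1,-1\}}\mathbb P_\omega\big(\sigma(\ell_j+b_j)>y+K\big).$$

**Lemma 7.** *Suppose that there are positive numbers $(y_j)$ such that, for every agent $i$,*
$$\Pi_i:=\prod_{j\in W_i}\rho(y_j)\ \ge\ 2\sum_{j\in W_i}e^{-y_j}.\tag{6}$$
*Then, in every equilibrium, for every agent $i$, state $\omega$, and pattern $\sigma\in\{+1,-1\}^{N_i}$,*
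$$\mathbb P_\omega(a_{j,t}=\sigma_j\text{ for all }j\in N_i\text{ and all }t)\ge\Pi_i/2.$$

*Proof.* We prove the bound for the first $t$ periods by induction on $t$, simultaneously for all $i$, $\omega$, and $\sigma$. It is trivial for $t=0$.

Suppose it holds for $t$. Call a history of agent $j$ *constant* if no member of $N_j$ changes her action in it. Each constant history of length at most $t$ has probability at least $\Pi_j/2\ge e^{-y_j}$ in both states. By Lemma 1,
$$|Y_j(H)|\le y_j\quad\text{for every constant history }H\text{ of length at most }t.\tag{7}$$

Fix $i$, $\omega$, and $\sigma$, and extend $\sigma$ by setting $\sigma_k=\omega$ for $k\in W_i\setminus N_i$. Consider the event on which

- $\sigma_j(\ell_j+b_j)>y_j+K$ for every $j\in W_i$, and
- $\omega Y_{k,s}\ge-y_k$ for every $k\in W_i\setminus N_i$ and every $s$.

By the conditional independence of types, Lemma 1, and (6), its probability in state $\omega$ is at least
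$$\Pi_i-\sum_{k\in W_i\setminus N_i}e^{-y_k}\ge\Pi_i/2.$$

On this event, Lemma 2 shows that every $k\in W_i\setminus N_i$ always chooses $\omega=\sigma_k$. Suppose that the members of $N_i$ have followed $\sigma$ in the first $s\le t$ periods. Each $j\in N_i$ has $N_j\subseteq W_i$, so her history is constant. By (7) and Lemma 2, she chooses $\sigma_j$ in period $s+1$. The pattern therefore lasts through period $t+1$, which completes the induction. Letting $t\to\infty$ proves the lemma. ∎

*Proof of Theorem 2.* It suffices to verify (6) and apply Lemma 7 with $\sigma_i=-\omega$. Choose $C$ such that $\mathbb P_\omega(|\ell|\le C)\ge1/2$ in both states, and let $G(y)=\min\{\mathbb P(b_j>y),\mathbb P(b_j<-y)\}$. Then
$$\rho(y)\ge\tfrac12\,G(y+K+C).$$

For part 1, fix an agent as the root, and let $r(j)$ be the distance of $j$ from her. For $r\ge0$, let $n_r$ be the number of agents within distance $r+4$ of the root, and put $p_r=\varepsilon2^{-r-2}$. Choose $v_r>0$ so large that
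$$2n_re^{-v_r}\le(p_{r+4}/2)^{n_r}.$$
Let the bias distribution put mass $1-\varepsilon$ on zero and, for each $r$, mass $p_r$ on each of $\pm(v_r+K+C+1)$. Set $y_j=v_{r(j)}$, so that $\rho(y_j)\ge p_{r(j)}/2$.

If $j\in W_i$, all of $W_i$ lies within distance $r(j)+4$ of the root. Hence
$$\Pi_i\ge(p_{r(j)+4}/2)^{n_{r(j)}}\ge2|W_i|\,e^{-y_j}.$$
Averaging over $j\in W_i$ gives (6).

For part 2, we have $|W_i|\le n:=d^2+1$. Condition (6) holds with $y_j=v$ for all $j$ whenever
$$\left(\tfrac12\,G(v+K+C)\right)^n\ge2ne^{-v}.\tag{8}$$
Under the tail condition, (8) holds for some large $v$. For the three-point distribution, choose $v$ with $(\varepsilon/4)^n\ge2ne^{-v}$ and set $\bar y=v+K+C+1$. In both cases $v$ is independent of the network and the equilibrium, and we may take $c=e^{-v}$. ∎

### A.4 Proofs of Propositions 1, 2, and 3

*Proof of Proposition 1.* Choose $\tau>0$ with $\bar\ell+2\tau<2M(-\tau)$. If the biases vanish, learning occurs by the benchmark theorem. Suppose they do not, and put $X_i=\ell_i+b_i$. Positive biases have positive probability, so $\mathbb P_\omega(X_i>\bar\ell)>0$.

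An opening action conveys evidence $\pm m'$, and conditioning on the bias shows that $m'\ge M(-\tau)$. Define $A_t$, $B_t$, and $S_t$ as in Section A.2 with $g=\mathbf 1$, and put $A_0=0$. By Lemma 4 with $T=1$, both $A_t$ and $B_t$ are nondecreasing and at least $m'$ for $t\ge1$. Lemma 3 and $S_1=-m'$ give $S_t\le\tau-m'$ whenever the switch is possible.

We claim that, against $-\mathbf 1$ from agent $0$, agent $1$ plays $\mathbf 1^t$ if and only if agent $2$ plays $\mathbf 1^{t-1}$ and $X_1>x_t$, for some $x_t\le\bar\ell$. This holds for $t=1$ with $x_1=0$. If it holds at $t$, then (2) gives
$$D_t:=E_{1\to0}(\mathbf 1^t\mid-\mathbf 1)=\lambda_t+A_{t-1},\qquad\lambda_t=\log\frac{\mathbb P_+(X_1>x_t)}{\mathbb P_-(X_1>x_t)}\in[0,\bar\ell].$$
In particular $D_t\ge m'$, because $D_1=m'$ and $A_{t-1}\ge m'$ for $t\ge2$. By symmetry, agent $0$ passes evidence $-D_t$.

If agent $2$ first chooses $-$ in period $t$, agent $1$'s next index is at most $\bar\ell+2\tau-2m'<0$. Otherwise she keeps $+$ exactly when $X_1>D_t-A_t$, and $D_t-A_t\le\bar\ell$. This proves the claim.

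Now condition on state $-$. Require $X_1,X_2>\bar\ell$ and $X_0,X_3<-\bar\ell$. Require also that agents $-1$ and $4$ play $-\mathbf 1$ when agents $0$ and $3$, respectively, are forced to do so. These events are independent, and they have positive probability by Lemma 4 and symmetry.

On their intersection, the claim and its mirror images show by induction over periods that agents $1$ and $2$ always choose $+$, while agents $-1$, $0$, $3$, and $4$ always choose $-$. Learning therefore fails. ∎

For the last two proofs, let $\mu_{i,t}$ be agent $i$'s posterior on state $+$ in period $t$, and let $R_{i,t}=\mathbb E\min\{\mu_{i,t},1-\mu_{i,t}\}$. This is the smallest error probability attainable with her information, so it is nonincreasing in $t$. The conditional error probability of her actual choice is at most $e^{|b_i|}\min\{\mu_{i,t},1-\mu_{i,t}\}$. Hence, for every $y\ge0$,
$$R_{i,t}\le\mathbb P(a_{i,t}\ne\omega)\le\mathbb P(|b_i|>y)+e^yR_{i,t}.\tag{9}$$

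*Proof of Proposition 2.* Take any sequence of bias profiles whose bounds $\tau$ tend to zero, and use the same signals for all of them. We show by induction on $t$ that every action in the first $t$ periods converges in probability to its unbiased counterpart. We show at the same time that $Y_j(H)$ converges for every history of length at most $t$ that has positive probability without biases.

Suppose that both statements hold for $t-1$. The indices in period $t$ then converge in probability. Their limits are almost surely nonzero, so the actions converge as well. For such a history of length $t$, the left side of (1) and the first factor on its right side converge to their positive unbiased values. Thus $Q_j^\omega(H)$ and $Y_j(H)$ converge, completing the induction.

By the benchmark theorem, agent $i$'s error probability without biases is below $\eta/2$ in some period $T$. The same is then true for all bias profiles with sufficiently small $\tau\le\log2$. By (9), her error probability in every later period is at most $e^\tau R_{i,T}\le\eta$. ∎

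*Proof of Proposition 3.* Define $\phi(x)=\inf_{y\ge0}\{\mathbb P(|b_i|>y)+e^yx\}$. This function is nondecreasing, satisfies $\phi(x)\ge x$, and tends to zero as $x\to0$. A neighbor $j$ of $i$ observes $a_{i,t}$, so (9) gives $R_{j,t+1}\le\phi(R_{i,t})$.

Take a path of hubs $1,2,\dots$, and attach $n_r$ leaves to hub $r$. The opening actions of the leaves are conditionally i.i.d. and informative. We can therefore choose $n_r$ so large that the $r$-fold iterate of $\phi$, evaluated at $R_{r,2}$, is at most $1/r$.

Any fixed agent $j$ is within distance $r$ of hub $r$ for all large $r$, so $R_{j,r+2}\le1/r$. Her posterior, a bounded martingale, thus converges almost surely to the true state. Her bias is finite, so her action converges to the state as well. ∎
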